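\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Krylov complexity in finite volume:\\ exact exponents and a transition in temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the late-time Krylov complexity of field theories on compact spaces.
A discrete spectrum is commonly expected to cap the complexity. We prove that the outcome
depends on the number $N(\omega)$ of distinct frequencies below $\omega$. For a regular spectrum
with $N(\omega)\sim\kappa\omega^2$ there is a transition at $\beta_c^2=16\pi\kappa$. The complexity is
bounded for $\beta>\beta_c$. For $\beta<\beta_c$ it grows forever, with exponent
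$\lambda_K=(2\pi/\beta)\cos\theta$, where $\sin\theta-\theta\cos\theta=\beta^2/\beta_c^2$.
A free scalar on a cubic three-torus of side $L$ has $\beta_c^2=10L^2/3\pi$.
We also prove that the complexity is capped at all temperatures for the free scalar on a sphere
and in thermal AdS. On a generic three-torus, and for a generic CFT of three compact bosons on a
circle, the exponent equals $2\pi/\beta$ at all temperatures.
\end{abstract}

\section{Introduction}

Krylov complexity $K(t)$ measures how far a Heisenberg operator has travelled along the chain
generated by the Lanczos algorithm \cite{Parker}. For thermal CFTs in flat space it grows as
$e^{\lambda_Kt}$ with $\lambda_K=2\pi/\beta$, even in the absence of interactions \cite{DS}.
Avdoshkin, Dymarsky and Smolkin \cite{ADS} asked how this changes when the theory has a scale.
They proposed the refinement $\lambda_{\rm OTOC}\le\lambda_K\le2\pi/\beta$ of the bound on chaos
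\cite{MSS}, and found numerically that a compact space can stop the growth altogether.
For the free scalar on $S^3$ and in thermal AdS, $K(t)$ reaches a finite maximum and then oscillates.
This was the basis of their conclusion that Krylov and holographic complexity can differ qualitatively.

Capped complexity has since been used to detect the Hawking--Page and deconfinement transitions
\cite{Kundu,AIN}; see \cite{review} for a review. Ref.~\cite{AIN} proposed that exponential growth
requires a continuous spectrum, and that a box of size $L\lesssim\beta$ removes the growth due to
spatial momentum. The evidence comes mostly from computations at finite time. A recent study of a
finite box sees a crossover as $\beta/L$ is varied, but cannot reach the late-time regime \cite{box}.

Here we solve the late-time problem. The relevant quantity is the number $N(\omega)$ of
\emph{distinct} positive frequencies below $\omega$ in the two-point function, and the critical
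case is $N(\omega)\sim\kappa\omega^2$. Under mild regularity assumptions we prove that $K(t)$ is
bounded for $\beta>\beta_c$, while for $\beta<\beta_c$
\begin{equation}\label{main}
\boxed{\ \lambda_K=\frac{2\pi}{\beta}\cos\theta,\qquad
\sin\theta-\theta\cos\theta=\frac{\beta^2}{\beta_c^2},\qquad \beta_c^2=16\pi\kappa\ }
\end{equation}
with $0<\theta<\pi/2$. We also treat sparser and denser spectra, and all moments of the position on
the chain. Table~\ref{tab} lists the consequences. Its first line turns the observation of
\cite{ADS} into a theorem valid at every temperature. Its last five lines show that a discrete
spectrum does not prevent exponential growth.

\begin{table}[h]
\centering
\begin{tabular}{lcl}
\hline
theory & $\beta_c^2$ & late-time $K(t)$\\ \hline
free scalar on a sphere; thermal AdS & $0$ & bounded\\
free scalar on $T^2$, $L_1^2/L_2^2$ rational & $0$ & bounded\\
free scalar on $T^2$, $L_1^2/L_2^2$ Diophantine & $L_1L_2$ & transition \eqref{main}\\
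free scalar on cubic $T^3$ & $10L^2/3\pi$ & transition \eqref{main}\\
free scalar on cubic $T^D$, $D\ge4$ & $4L^2/\pi$ & transition \eqref{main}\\
free scalar on generic rectangular $T^D$, $D\ge3$ & $\infty$ & $\lambda_K=2\pi/\beta$\\
three generic compact bosons on $S^1$ & $\infty$ & $\lambda_K=2\pi/\beta$\\ \hline
\end{tabular}
\caption{Late-time Krylov complexity. Every spectral measure here is pure point.}\label{tab}
\end{table}

Formula \eqref{main} also provides relativistic theories with $0<\lambda_K<2\pi/\beta$. Massive fields
in flat space were put forward as such examples in \cite{ADS}. However, a continuum analysis by
Hadad \cite{Hadad} indicates that the reduced slope found there is a long
transient.\footnote{This possibility had been raised in \cite{Camargo}.}
In \eqref{main} the reduction holds in the limit $t\to\infty$.

Several ideas we use come from earlier work. The picture of a wave moving in $\log n$, with $K(t)$
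dominated by its fast high-frequency part, appears in \cite{DS,Hadad}. Mahapatra and Chowdhury
\cite{MC} treat Krylov depth as a problem of polynomial approximation. They obtain the velocity on
a bounded band spectrum from electrostatics, and prove boundedness for point spectra with
sufficiently fast decaying weights. The effect of a discrete support on polynomials is described by
Rakhmanov's constrained equilibrium problem \cite{Rakh}, which Kuijlaars applied to the Lanczos
method \cite{Kuij}. Transport in spite of point spectrum is known for certain lattice Schr\"odinger
operators \cite{DJLS,JSS}. To our knowledge, the transition, the exponent \eqref{main} and the
matching bounds that establish it are new.

Section \ref{sec:prel} fixes the definitions and section \ref{sec:weyl} states the general results.
Sections \ref{sec:tori} and \ref{sec:cft} apply them to free fields and to conformal theories,
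and section \ref{sec:disc} discusses what remains open. The proofs of the general results are in
the appendices.

\section{Preliminaries: the Krylov chain and polynomial approximation}\label{sec:prel}

For a Hermitian operator $\mathcal O$, write the normalized two-point function as
\begin{equation}
C(t)\propto{\rm Tr}\big(e^{-\beta H/2}\mathcal O(t)e^{-\beta H/2}\mathcal O\big),\qquad
C(t)=\int e^{i\omega t}d\mu(\omega),
\end{equation}
with $\mu$ an even probability measure. We always assume that $\mu$ has infinite support and that
$C$ is analytic for $|\im t|<\beta/2$, that is,
\begin{equation}\label{thermal}
\int e^{b|\omega|}d\mu<\infty\qquad\text{for all } b<\beta/2 .
\end{equation}
The Krylov basis corresponds to the orthonormal polynomials $p_n$ of $\mu$ (see e.g.\ \cite{MY}).
Up to phases the wavefunction is $\varphi_n(t)=\int p_n(\omega)e^{i\omega t}d\mu$. For $r>0$ we define
\begin{equation}
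K_r(t)=\sum_{n\ge0}(n+1)^r|\varphi_n(t)|^2,\qquad \lambda_r=\lim_{t\to\infty}\frac{\log K_r(t)}{t},
\end{equation}
when the limit exists. Then $K=K_1$ and $\lambda_K=\lambda_1$, with $K(0)=1$ as in \cite{ADS}.

We will not need the Lanczos coefficients. Let $\|\cdot\|$ be the norm of $L^2(\mu)$ and set
\begin{equation}\label{En}
E_n(t)=\min_{\deg P<n}\|e^{i\omega t}-P(\omega)\|^2,\qquad E_0=1.
\end{equation}
For a complex measure $\nu$ let $\hat\nu(s)=\int e^{i\omega s}d\nu$ and
$\|\nu\|_a=\int e^{a|\omega|}d|\nu|$. We say that $\nu$ has \emph{order} $n$ if
$\int\omega^kd\nu=0$ for $0\le k<n$. Hilbert space duality gives
\begin{equation}\label{dual}
\sqrt{E_n(t)}=\max\big\{|\hat\nu(t)|:\ d\nu=h\,d\mu\ \text{has order }n,\ \|h\|\le1\big\}.
\end{equation}
By Cauchy--Schwarz, the measures in \eqref{dual} satisfy $\|\nu\|_0\le1$ and $\|\nu\|_a\le C_a$ for
each $a<\beta/4$. The following classical use of the Schwarz lemma gives a light cone on the chain.

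\begin{lemma}\label{schwarz}
If $\nu$ has order $n$ and $\|\nu\|_a<\infty$ for some $a>0$, then for real $s$
\[
|\hat\nu(s)|\le\|\nu\|_a\exp\big(-n\,e^{-\pi|s|/2a}\big).
\]
\end{lemma}
\begin{proof}
In the strip $|\im s|<a$ the function $\hat\nu$ is analytic and bounded by $\|\nu\|_a$. It vanishes to
order $n$ at $s=0$. Since $\tanh(\pi s/4a)$ maps the strip onto the unit disk,
$|\hat\nu(s)|\le\|\nu\|_a|\tanh(\pi s/4a)|^n$. Finally, $\tanh x\le\exp(-e^{-2x})$ for $x\ge0$.
\end{proof}

In particular $E_n(t)\to0$ as $n\to\infty$. So $E_n$ is the probability of being at depth $n$ or more:
\begin{equation}\label{sumparts}
E_n(t)=\sum_{k\ge n}|\varphi_k(t)|^2,\qquad K_r(t)=\sum_{n\ge0}\big[(n+1)^r-n^r\big]E_n(t).
\end{equation}
Given $\epsilon>0$, take $a$ close to $\beta/4$. The lemma gives $E_n(t)\le C\exp(-n^c)$, with
$c>0$, whenever $\log n\ge(1+\epsilon)2\pi t/\beta$. These $n$ contribute $O(1)$ to $K_r$, and therefore
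\begin{equation}\label{cone}
\limsup_{t\to\infty}t^{-1}\log K_r(t)\le2\pi r/\beta .
\end{equation}
Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{Discrete spectra with a Weyl law}\label{sec:weyl}

\subsection{The exponent}

Suppose that $\mu$ is supported on $\{\pm\omega_j\}$, where $0<\omega_1\le\omega_2\le\dots$, and let
$N(\omega)=\#\{j:\omega_j\le\omega\}$. If $N(\omega)/\omega^2\to\kappa$, we put
\begin{equation}
\gamma=\frac{\beta^2}{16\pi\kappa}\in(0,\infty].
\end{equation}
On $[0,\pi/2]$ the function $\sin\theta-\theta\cos\theta$ increases from $0$ to $1$. We can therefore
define a continuous function $F$ by
\begin{equation}
F(\sin\theta-\theta\cos\theta)=\cos\theta,\qquad F(\gamma)=0\quad\text{for }\gamma\ge1 .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that for some $\kappa,c,A>0$, $\kappa_1\in\R$ and $0<\delta_0<1$,
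\begin{gather}
N(\omega)=\kappa\omega^2+\kappa_1\omega+O(\omega^{1-\delta_0}),\qquad
\omega_{j+1}-\omega_j\ge c\,\omega_{j+1}^{-A},\label{reg}\\
\mu(\{\omega_j\})=e^{-\beta\omega_j/2+o(\omega_j)}.\label{weights}
\end{gather}
Then $\lambda_r$ exists for every $r>0$, and
\begin{equation}\label{lr}
\lambda_r=\frac{2\pi r}{\beta}\,F(\gamma/r).
\end{equation}
For $r<\gamma$ the function $K_r(t)$ is bounded and almost periodic.
\end{theorem}

The case $r=1$ is \eqref{main}. No average over time is involved. The exponent turns on linearly at
the transition, and it approaches the flat-space value with a fractional power:
\begin{equation}
\lambda_K\simeq\frac4\beta(1-\gamma)\quad(\gamma\uparrow1),\qquad
\lambda_K\simeq\frac{2\pi}\beta\Big[1-\tfrac12(3\gamma)^{2/3}\Big]\quad(\gamma\downarrow0).
\end{equation}

\subsection{Upper and lower bounds}

Each half of Theorem \ref{thm:main} holds under weaker assumptions. The upper bound needs only the
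leading term of the Weyl law. It allows repeated frequencies and frequencies of zero weight.

\begin{theorem}\label{thm:up}
Let $\mu$ be supported on $\{\pm\omega_j\}$, with $N(\omega)/\omega^2\to\kappa\in[0,\infty)$.
\begin{itemize}
\item[(a)] For all $r>0$, $\ \limsup_{t\to\infty} t^{-1}\log K_r(t)\le(2\pi r/\beta)F(\gamma/r)$.
\item[(b)] Suppose in addition that the $\omega_j$ are distinct and
\begin{equation}\label{sep}
N(\omega+1)-N(\omega)=O(\omega),\qquad \omega_{j+1}-\omega_j\ge e^{-o(\omega_j)} .
\end{equation}
Then $\sup_tE_n(t)=O(n^{-\gamma'})$ for every $\gamma'<\gamma$. Hence $K_r(t)$ is bounded and almost
periodic for every $r<\gamma$.
\end{itemize}
\end{theorem}

The lower bound needs only a sufficient supply of atoms. The rest of $\mu$ is arbitrary, subject to
\eqref{thermal}. We state it in units with $\beta=2\pi$, where $\gamma=\pi/4\kappa$.

\begin{theorem}\label{thm:low}
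Let $\beta=2\pi$, and fix $\kappa,A>0$ and $0<\delta<1/3$. Suppose that for all large $t$ there is a set
$\Lambda_t\subset[t^{1/3},\infty)$ with the following properties.
\begin{itemize}
\item[(L1)] $\mu(\{\omega\})\ge\exp[-\pi\omega-\epsilon_t(t+\omega)]$ for $\omega\in\Lambda_t$, where
$\epsilon_t\to0$.
\item[(L2)] Any $\omega<\omega'$ in $\Lambda_t$ satisfy $\omega'-\omega\ge(t+\omega')^{-A}$.
\item[(L3)] For every $x\ge t^{1/3}$, the interval $[x,x+t^{-\delta})$ contains at least
$2\kappa\min(x,t\log t)\,t^{-\delta}$ points of $\Lambda_t$.
\end{itemize}
Then $\liminf_{t\to\infty} t^{-1}\log K_r(t)\ge rF(\gamma/r)$ for all $r>0$.
\end{theorem}

If these hypotheses hold for every $\kappa$, then $F(0)=1$ and \eqref{cone} give
$\lambda_r=2\pi r/\beta$.

\subsection{Semiclassical picture}

This subsection explains the form of the answer and is not used in the proofs. Set $\beta=2\pi$ and
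$s=\log n$. In the continuum description of \cite{Hadad}, staggering of the Lanczos coefficients
acts as a mass for a relativistic particle moving in $s$. A quadratic Weyl law corresponds to a mass
that grows with position, $\omega^2=p^2+g^2s^2$. Bohr--Sommerfeld quantization on $s>0$ then gives
$\kappa=1/4g$, so that $\gamma=\pi g$.

A particle of frequency $\omega$ has probability $e^{-\pi\omega}$ and follows the trajectory
$s=(\omega/g)\sin(gt/\omega)$. With $\theta=gt/\omega$, it contributes
$\exp[t(\sin\theta-\gamma)/\theta]$ to $K=\langle e^s\rangle$. Maximizing over $\theta$ gives
\eqref{main}. Every frequency is confined, with its turning point at $n=e^{\omega/g}$. The transition
occurs when this depth compensates the thermal factor.

\section{Free fields on tori and surfaces}\label{sec:tori}

Consider a free scalar of mass $m>0$ on a compact space, with normalized modes $\psi_k$ and
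frequencies $\omega_k$. For $\mathcal O=\phi(x)$,
\begin{equation}\label{free}
C(t)\propto\sum_k|\psi_k(x)|^2\frac{\cos\omega_kt}{\omega_k\sinh(\beta\omega_k/2)} .
\end{equation}
On a rectangular torus $|\psi_k|^2$ is constant and
$\omega_k^2=m^2+\sum_i(2\pi k_i/L_i)^2$, with $k\in\Z^D$. The multiplicity of a frequency lies between
$1$ and $O(\omega^D)$, so \eqref{thermal} and \eqref{weights} always hold. It remains to count the
distinct frequencies. We use Landau's theorem \cite{Kr}: a fixed $D$-dimensional ellipsoid of volume
$V$, dilated by a factor $R$, contains $VR^D+O(R^{D-2+2/(D+1)})$ integer points.

\subsection{Cubic tori}

If all sides equal $L$, then $\omega^2=m^2+(2\pi/L)^2\ell$, where $\ell$ is a sum of $D$ squares.
Distinct frequencies are thus separated by at least $c/\omega$.

For $D=3$, Legendre's theorem says that $\ell$ occurs unless it has the form $4^a(8b+7)$. The number of
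exceptions below $X$ is $X/6+O(\log X)$. Hence
\begin{equation}
N(\omega)=\frac56\Big(\frac{L\omega}{2\pi}\Big)^2+O(\log\omega),\qquad
\beta_c=\sqrt{\frac{10}{3\pi}}\;L\approx1.03\,L ,
\end{equation}
and Theorem \ref{thm:main} applies. For $D\ge4$ every $\ell$ occurs, by Lagrange's theorem, and
$\beta_c^2=4L^2/\pi$. Neither $\beta_c$ nor $\lambda_K$ depends on the mass.

\subsection{Two spatial dimensions}

Let $\rho=L_1^2/L_2^2$. If $\rho$ is rational, $\omega^2-m^2$ is a fixed multiple of an integer
represented by a positive definite integral binary quadratic form. Such integers have density zero
\cite{Bernays}. Thus $\kappa=0$, and \eqref{sep} holds because the $\omega^2$ lie in an arithmetic
progression. By Theorem \ref{thm:up}(b), every $K_r$ is bounded at every temperature.

Now let $\rho$ be Diophantine, meaning that $|q\rho-p|\ge cq^{-A}$ for all integers $p$ and $q\ge1$.
This includes almost every $\rho$ and every algebraic irrational. Distinct frequencies then
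correspond to pairs $k_1,k_2\ge0$, and their gaps are bounded below by a power of $\omega$.
Landau's theorem, with the points on the axes counted separately, gives
\begin{equation}
N(\omega)=\frac{L_1L_2}{16\pi}\,\omega^2+\frac{L_1+L_2}{4\pi}\,\omega+O(\omega^{2/3}),\qquad
\beta_c=\sqrt{L_1L_2}.
\end{equation}
So for $\beta^2<L_1L_2$ the exponent is a discontinuous function of the shape of the torus.

On an arbitrary closed surface of area $\mathcal A$, Weyl's law with multiplicities gives
$\kappa=\mathcal A/4\pi$. Condition \eqref{thermal} holds because $|\psi_k(x)|$ is bounded by a power of
$\omega_k$. Theorem \ref{thm:up}(a) then yields
\begin{equation}\label{area}
\limsup_{t\to\infty}\frac{\log K(t)}t\le\frac{2\pi}\beta\,F\Big(\frac{\beta^2}{4\mathcal A}\Big)<\frac{2\pi}\beta .
\end{equation}
For these theories \eqref{area} strengthens the inequality $\lambda_K\le2\pi/\beta$ of \cite{ADS} at every
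temperature. It excludes exponential growth when $\beta^2\ge4\mathcal A$, whatever the metric.

\subsection{Generic tori in three or more dimensions}

Let $D\ge3$. For almost every choice of sides there are $c,A>0$ such that
$|\sum_{i=1}^3n_iL_i^{-2}|\ge c|n|^{-A}$ for all $n\in\Z^3\setminus\{0\}$. Let $\Lambda_t$ consist of the
frequencies $\omega\ge t^{1/3}$ of the modes with momentum in the first three directions. Each of them
comes from at most eight such modes, and (L1) and (L2) hold.

Take $\delta<1/6$. For $x\ge t^{1/3}$, Landau's remainder $O(x^{3/2})$ is small compared with
$x^2t^{-\delta}$. The interval $[x,x+t^{-\delta})$ therefore contains at least $cx^2t^{-\delta}$
frequencies. Thus (L3) holds for every $\kappa$, and $\lambda_K=2\pi/\beta$ however small the torus is.

\section{Conformal theories in finite volume}\label{sec:cft}

\subsection{Free scalar and thermal AdS}

The conformal scalar on the unit $S^3$ has frequencies $1,2,3,\dots$. The thermal AdS correlator
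studied in \cite{ADS} is
\begin{equation}
C(t)\propto\sum_{n\in\Z}\big[\cosh\big(it+(n+\tfrac12)\beta\big)-1\big]^{-\Delta}.
\end{equation}
Expanding $(\cosh u-1)^{-\Delta}=2^\Delta e^{-\Delta u}(1-e^{-u})^{-2\Delta}$ for $\re u>0$ shows that its
positive frequencies are $\Delta+k$, with $k=0,1,2,\dots$. In both cases $\kappa=0$ and \eqref{sep} holds.
By Theorem \ref{thm:up}(b), all moments $K_r(t)$ are bounded and almost periodic for every $\beta$. The
same argument applies to a free massive scalar on a round sphere of any dimension.

\subsection{Compact bosons on a circle}

This behavior is not shared by all free CFTs. Take three compact bosons on the unit circle, with no
$B$-field. The momentum zero modes have energy $\mathcal E_p=\frac12\,p\cdot\mathsf Mp$, where $p\in\Z^3$
and $\mathsf M$ is the inverse metric of the target. The operator $\mathcal O={:}\cos X^1{:}$ has
dimension $\Delta=\mathsf M_{11}/2$ and shifts $p$ by $\pm e_1$. The trace factorizes into zero modes
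and oscillators. With $\mathbf u=\mathsf Me_1$,
\begin{equation}\label{narain}
C(t)\propto\sum_{p\in\Z^3}e^{-\beta(\mathcal E_p+\mathcal E_{p+e_1})/2}\,e^{i(\Delta+\mathbf u\cdot p)t}\;
\exp\Big(\Delta\sum_{k\ne0}\frac{e^{ikt}}{|k|\sinh(\beta|k|/2)}\Big).
\end{equation}
The measure is pure point and satisfies \eqref{thermal}. Its atoms are at
$\Delta+\mathbf u\cdot p+k$, with $k\in\Z$. Appendix \ref{app:narain} verifies (L1)--(L3) for every
$\kappa$ and almost every $\mathsf M$. Hence $\lambda_K=2\pi/\beta$ at every temperature.

\section{Discussion}\label{sec:disc}

We have shown that the late-time Krylov complexity in finite volume is governed by the density of
distinct frequencies. The spheres of \cite{ADS} give a capped complexity because their large
degeneracies leave only $O(\omega)$ distinct frequencies. Quadratic counting gives the transition
\eqref{main}, and the denser spectra considered here give the flat-space exponent.

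This bears on the use of $K(t)$ as an order parameter. For a free scalar on the cubic three-torus,
the prescription $\beta\gtrsim L$ of \cite{AIN} becomes the sharp threshold $\beta_c=\sqrt{10/3\pi}\,L$. For
a generic three-torus no choice of size stops the growth at asymptotically late times. Exponential
growth therefore does not by itself signal a continuous spectrum.

The growth in Theorem \ref{thm:main} comes from an exponentially small part of the wavefunction.
The moments with $r<\gamma$ stay bounded while those with $r>\gamma$ grow. The frequencies responsible
increase linearly with $t$, so the result concerns the continuum theory, with the UV cutoff removed
before the limit $t\to\infty$.

Some questions are left open. At $\beta=\beta_c$ we obtain $\lambda_K=0$, but we do not decide whether
$K$ is bounded. We have not determined the asymptotic Lanczos coefficients on tori, and we do not
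address the inequality $\lambda_{\rm OTOC}\le\lambda_K$. Finally, an interacting CFT on a sphere at
finite central charge should have many more distinct energy differences than \eqref{narain}. This
suggests $\lambda_K=2\pi/\beta$ even below the Hawking--Page temperature, but we have not verified the
hypotheses of Theorem \ref{thm:low} for such a theory.

\appendix

\section{From the tail of the wavefunction to the moments}\label{app:moments}

In appendices \ref{app:moments}--\ref{app:low} we set $\beta=2\pi$. Define a continuous increasing
function $J$ on $[0,1)$ by
\begin{equation}
J(v)=v\quad(0\le v\le2/\pi),\qquad J\Big(\frac{\sin\theta}\theta\Big)=\frac1\theta\quad(0<\theta\le\pi/2).
\end{equation}
Under the hypotheses of Theorem \ref{thm:up}(a), appendix \ref{app:up} proves
\begin{equation}\label{U}
\limsup_{t\to\infty}t^{-1}\log E_{\lceil e^{vt}\rceil}(t)\le-\gamma J(v),\qquad 0<v<1 .
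\end{equation}
If $\kappa=0$, this is to be read as holding for every finite $\gamma$. Under the hypotheses of
Theorem \ref{thm:low}, appendix \ref{app:low} proves
\begin{equation}\label{L}
\liminf_{t\to\infty}t^{-1}\log E_{\lceil e^{vt}\rceil}(t)\ge-\gamma J(v),\qquad 2/\pi<v<1 .
\end{equation}

The derivative of $(r\sin\theta-\gamma)/\theta$ is
$[\gamma-r(\sin\theta-\theta\cos\theta)]/\theta^2$, and $rv-\gamma J(v)$ is linear for $v\le2/\pi$. Hence
\begin{equation}\label{legendre}
\sup_{0\le v<1}\big[rv-\gamma J(v)\big]=rF(\gamma/r).
\end{equation}
For $\gamma<r$ the supremum is attained in $(2/\pi,1)$. Since $K_r\ge\max(1,n^rE_n)$ for every $n$,
\eqref{L} implies Theorem \ref{thm:low}.

For the upper bound take an integer $k$ and $\epsilon=1/(k+1)$. Put $n_i=\lceil e^{i\epsilon t}\rceil$ for
$1\le i\le k$, and $n_{k+1}=\lceil e^{(1+\epsilon)t}\rceil$. The tail $E_n$ is nonincreasing in $n$, so
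\eqref{sumparts} and the estimate following it give
\[
K_r(t)\le n_1^r+\sum_{i=1}^kn_{i+1}^rE_{n_i}(t)+O(1).
\]
By \eqref{U} and \eqref{legendre}, the exponential rate of the right side is at most
$rF(\gamma/r)+2r\epsilon$. Letting $k\to\infty$ proves Theorem \ref{thm:up}(a).

To deduce Theorem \ref{thm:main}, note that \eqref{reg} implies \eqref{sep}, so both parts of Theorem
\ref{thm:up} apply. Take $\Lambda_t=\{\omega_j\ge t^{1/3}\}$ and $\delta<\delta_0/3$. Then (L1) and (L2) hold,
with a larger $A$. Uniformly for $x\ge t^{1/3}$, the interval $[x,x+t^{-\delta})$ contains
$(2\kappa+o(1))xt^{-\delta}$ frequencies. So Theorem \ref{thm:low} applies with every $\kappa'<\kappa$, and
continuity of $F$ gives \eqref{lr}.

\section{Upper bound on the tail}\label{app:up}

Fix $g>0$ with $4\kappa g\le1$, and fix $\epsilon>0$. Put
\[
a=\frac{\pi}{2(1+\epsilon)},\qquad \sigma=\frac{\log n}{1+2\epsilon}.
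\]
Let $\nu$ be any of the measures in \eqref{dual}. All estimates below hold as $\sigma\to\infty$,
uniformly in $\nu$. We write $z=x+iy$ and study the meromorphic function
\[
G(z)=\int\frac{d\nu(\omega)}{z-\omega}.
\]

\subsection{Decay of the Cauchy transform}

For $y>0$ we have $G(z)=-i\int_0^\infty e^{izs}\hat\nu(-s)\,ds$, and there is a similar formula for $y<0$.
Lemma \ref{schwarz} gives $|\hat\nu(s)|\le C\exp(-e^{\epsilon\sigma})$ for $|s|\le\sigma$, and
$|\hat\nu|\le1$ everywhere. Therefore
\begin{equation}\label{G0}
|G(z)|\le2|y|^{-1}e^{-\sigma|y|},\qquad 0<|y|\le\sigma^2 .
\end{equation}
We now improve this bound, using the fact that $G$ has only a limited number of poles.

For $b>0$ let $R_b(z)=\re\sqrt{b^2-z^2}\ge0$. For $y\ne0$, separating real and imaginary parts gives
\begin{equation}\label{R}
\big(1-y^2/R_b^2\big)\big(R_b^2+x^2\big)=b^2 .
\end{equation}
It follows that $R_b\ge|y|$, and that $R_b$ is nonincreasing in $|x|$ and nondecreasing in $|y|$. Also
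\begin{equation}\label{R2}
R_b-|y|\le\frac{R_b^2-y^2}{R_b}=\frac{b^2R_b}{R_b^2+x^2}\le\frac{b^2}{|z|}.
\end{equation}

Since $N(g\sigma+2)=O(\sigma^2)$, we can choose $\Omega\in[g\sigma,g\sigma+1]$ at distance at least
$c\sigma^{-2}$ from all the $\omega_j$. Let $q(z)=\sqrt{\Omega^2-z^2}$, with $\re q>0$ away from the
real rays $|x|\ge\Omega$. Let $q_j=q(\omega_j)$, and define
\begin{equation}
B(z)=e^{\sigma q(z)}\prod_{\omega_j<\Omega}\frac{q(z)-q_j}{q(z)+q_j}.
\end{equation}
The product has modulus at most one and vanishes at each $\pm\omega_j$ in $(-\Omega,\Omega)$.

Let $\mathcal R$ be the square $|x|,|y|<\sigma^2$ with the two half-strips $|x|\ge\Omega$, $|y|\le1$
removed. The function $GB$ is analytic in $\mathcal R$ and continuous on its closure. On the outer part
of the boundary, \eqref{G0} and \eqref{R2} give $|GB|\le2e^{C\sigma}$. On the boundary of the
half-strips, $|G|\le C\sigma^2$ and $\re q\le R_\Omega(\Omega+i)\le\sqrt{2\Omega+1}$. The maximum principle
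gives
\begin{equation}\label{GB}
|G(z)B(z)|\le e^{C\sigma^{3/2}},\qquad z\in\mathcal R .
\end{equation}

By the Weyl law, $\#\{j:q_j\le k\}=\kappa k^2+o(\sigma^2)$ uniformly for $0\le k\le\Omega$. Let
$z=\sigma\zeta$, with $\zeta$ in a compact set disjoint from $\R$. Then $q/\sigma$ stays away from
$[-g,g]$, and so
\[
\log|B(z)|=\sigma\re q+2\kappa\int_0^\Omega k\log\Big|\frac{q-k}{q+k}\Big|\,dk+o(\sigma^2).
\]
The integral is negative and $2\kappa\le1/2g$. Moreover
\[
\Omega q+\frac12\int_0^\Omega k\log\frac{q-k}{q+k}\,dk=\int_0^\Omega\sqrt{b^2-z^2}\,db ,
\]
because both sides equal $\frac12\Omega q-\frac14z^2\log\frac{q+\Omega}{q-\Omega}$. Define
\[
u(\zeta)=\int_0^1R_{gs}(\zeta)\,ds .
\]
Using \eqref{GB}, we obtain, uniformly on such compact sets,
\begin{equation}\label{G1}
\log|B(\sigma\zeta)|\ge\sigma^2\big(u(\zeta)-o(1)\big),\qquad
\log|G(\sigma\zeta)|\le-\sigma^2\big(u(\zeta)-o(1)\big).
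\end{equation}
The function $u$ has the same monotonicity properties as $R_b$. It is positive on $(-g,g)$, and
\begin{equation}\label{tau}
\tau(\xi):=\lim_{\eta\downarrow0}\frac{u(\xi+i\eta)}\eta=
\begin{cases}+\infty,&0<\xi<g,\\[2pt] \dfrac\xi g\arcsin\dfrac g\xi,&\xi>g .\end{cases}
\end{equation}

\subsection{Proof of \eqref{U}}

Let $n=\lceil e^{vt}\rceil$ and $v'=v/(1+2\epsilon)$, so that $t\le\sigma/v'$. Choose
\[
0<\xi<\xi_1<\xi_2<gJ(v')/v',\qquad \xi_2\ne g .
\]
By \eqref{tau} and the definition of $J$, $\tau(\xi_2)>1/v'$. We can therefore fix $\eta>0$ so small that
\begin{equation}\label{eta}
\eta^2+\eta/v'<\min\big\{u(\xi_2+i\eta),\ (\xi_2-\xi_1)^2\big\}.
\end{equation}

Introduce the entire cutoff function
$\chi(z)=\pi^{-1/2}\int_{-\xi_1\sigma}^{\xi_1\sigma}e^{-(z-w)^2}dw$. It satisfies
$|\chi(x+iy)|\le e^{y^2}\chi(x)\le e^{y^2}$. Cauchy's formula gives
\[
\int\chi(\omega)e^{i\omega t}d\nu=\frac1{2\pi i}\Big(\int_{\R-i\eta\sigma}-\int_{\R+i\eta\sigma}\Big)
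\chi(z)e^{izt}G(z)\,dz .
\]
For $|x|\le\xi_2\sigma$, use \eqref{G1} and $u(x/\sigma\pm i\eta)\ge u(\xi_2+i\eta)$. For $|x|>\xi_2\sigma$,
use $|G|\le1$ and $\chi(x)\le e^{-(|x|-\xi_1\sigma)^2}$. By \eqref{eta}, both parts of the integral are
$O(e^{-c\sigma^2})$.

For real $|\omega|\le\xi\sigma$ we have $1-\chi(\omega)\le e^{-(\xi_1-\xi)^2\sigma^2}$. The total variation of
$\nu$ on $|\omega|>\xi\sigma$ is at most $C_ae^{-a\xi\sigma}$. Hence $|\hat\nu(t)|\le Ce^{-a\xi\sigma}$, and
\eqref{dual} gives $E_n(t)\le Ce^{-2a\xi v't}$.

Letting $\xi\uparrow gJ(v')/v'$ and then $\epsilon\downarrow0$ gives the rate $\pi gJ(v)$. Taking
$g=1/4\kappa$, or $g$ arbitrarily large if $\kappa=0$, proves \eqref{U}.

\subsection{Proof of Theorem \ref{thm:up}(b)}

Fix $0<\xi<g$, and let $\omega_0$ be one of the points $\pm\omega_j$ with $|\omega_0|\le\xi\sigma$.
Evaluating \eqref{GB} at $\omega_0$ gives
\begin{equation}\label{res}
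|\nu(\{\omega_0\})|\,|B'(\omega_0)|\le e^{C\sigma^{3/2}} .
\end{equation}
To bound $B'$ from below, write
\[
B=e^{\psi}\prod_{\omega_j<\Omega}(\omega_j^2-z^2),\qquad \psi=\sigma q-2\sum_{\omega_j<\Omega}\log(q+q_j).
\]
For $|x|\le\xi\sigma$ and $|y|\le\sigma$ we have $\re q\ge c\sigma$ and $|q'|\le C$, so $|\psi'|\le C\sigma$. With
$y=\eta\sigma$ and $0<\eta<1$, it follows that
\[
\log\frac{|B(\omega_0+iy)|}{|B'(\omega_0)|}\le\log y+C\sigma y
+\frac12\sum_{\omega\ne\omega_0}\log\Big(1+\frac{y^2}{(\omega-\omega_0)^2}\Big).
\]
The sum runs over the points $\pm\omega_j$ in $(-\Omega,\Omega)$. By \eqref{sep}, there are $O(\sigma)$ terms
with $|\omega-\omega_0|\le1$, and each is $o(\sigma)$. The other terms add up to at most
$C\sigma\sum_{k\ge1}\log(1+y^2/k^2)\le C\pi\sigma y$. By \eqref{G1} and the monotonicity of $u$,
\[
\log|B'(\omega_0)|\ge\sigma^2\big(u(\xi)-C\eta-o(1)\big),
\]
with $C$ independent of $\eta$. Since $u(\xi)>0$, a small $\eta$ turns \eqref{res} into
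$|\nu(\{\omega_0\})|\le e^{-c\sigma^2}$.

There are $O(\sigma^2)$ such points, so $\|\nu\|_0\le Ce^{-a\xi\sigma}$. Therefore
\[
\sup_tE_n(t)\le Cn^{-2a\xi/(1+2\epsilon)} .
\]
The exponent can be taken arbitrarily close to $\pi g$, and so larger than any given
$\gamma'<\gamma$. For $r<\gamma$ the series \eqref{sumparts} for $K_r$ then converges uniformly in $t$.
Each $\varphi_n$ is an absolutely convergent trigonometric series, so each $E_n$ is almost periodic.
Hence $K_r$ is bounded and almost periodic.

\section{Lower bound on the tail}\label{app:low}

We test the approximation problem \eqref{En} against a divided difference whose nodes are atoms of
$\mu$. Fix $g>1/4\kappa$, $0<\alpha<1$ and $0<\theta<\pi/2$. Put
\begin{equation}\label{param}
\omega_*=\frac{gt}\theta,\qquad \sigma=t\,\frac{\sin\theta}\theta,\qquad n=\lceil e^{\alpha\sigma}\rceil,
\qquad\text{so that}\quad\int_0^\sigma\frac{\omega_*\,ds}{\sqrt{\omega_*^2-g^2s^2}}=t .
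\end{equation}
We will show that, as $t\to\infty$,
\begin{equation}\label{goal}
E_n(t)\ge e^{-\pi\omega_*-o(t)} .
\end{equation}
Given $v\in(2/\pi,1)$ and $\alpha\in(v,1)$, choose $\theta$ with $\alpha\sin\theta/\theta=v$. Then
\eqref{goal} gives the rate $\pi gJ(v/\alpha)$. Letting $\alpha\uparrow1$ and $g\downarrow1/4\kappa$ proves
\eqref{L}.

\subsection{A trial potential}

We build the potential as a superposition of Green functions, in the manner of \cite{BR}. For
$0<s\le\sigma$ let $M=M(s)=t^{3/2}e^{\alpha s}$ and $p=\sqrt{z^2-g^2s^2}$. The complement of the two
intervals $\{x\in\R:0\le p^2\le M^2\}$ has the following Green function with pole at infinity:
\[
\mathcal G_s(z)=\big|\im\arcsin(p/M)\big| .
\]
The corresponding equilibrium measure has density $|x|/(\pi |p|\sqrt{M^2-p^2})$. Define
$W(z)=\int_0^\sigma M(s)\,\mathcal G_s(z)\,ds\ge0$. Then
\begin{equation}\label{W}
W(z)=W(0)+\int_0^\infty\log\Big|1-\frac{z^2}{x^2}\Big|\varrho(x)\,dx,\qquad
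\varrho(x)=\frac1\pi\int\frac xp\,\frac{ds}{\sqrt{1-p^2/M^2}},
\end{equation}
where the last integral runs over those $s\in(0,\sigma]$ for which $0<p<M$. In particular, $W(x+iy)$ is
nondecreasing in $|y|$. The total mass is
\begin{equation}\label{mass}
2\int_0^\infty\varrho\,dx=\int_0^\sigma M\,ds=t^{3/2}(e^{\alpha\sigma}-1)/\alpha .
\end{equation}
The density vanishes for $x>X-1$, where $X=g\sigma+M(\sigma)+1$. We need three estimates.

\emph{Density.} Uniformly for $x>0$,
\begin{equation}\label{W1}
\varrho(x)\le\min\Big\{(1+o(1))\frac x{2g},\ Ct\Big\}.
\end{equation}
For $x\le t^{5/4}$ we have $p/M\le t^{-1/4}$, so
$\varrho\le(1+o(1))\frac x{\pi g}\arcsin\min(1,g\sigma/x)$. This gives both bounds. For $x>t^{5/4}$ we have
$x/p\le2$ and $p/M\le e^{-\alpha(s-s_0)}$, where $s_0$ is the lower end of the range of integration. Thus
$\varrho\le\frac2\pi\int_0^\sigma(1-e^{-2\alpha s})^{-1/2}ds\le Ct$, which is smaller than $x/2g$.

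\emph{Growth on the real line.} For every $0<b<\pi/2\alpha$,
\begin{equation}\label{W2}
W(x)\ge b|x|-Ct^{3/2},\qquad |x|\le X .
\end{equation}
To see this, put $p_0=|x|-g\sigma-1\le M(\sigma)$ and fix a large constant $L$. If $p_0<Lt^{3/2}$, the
claim follows from $W\ge0$. Otherwise $p\ge p_0$, and $dM=\alpha M\,ds$ gives
\[
W(x)\ge\frac1\alpha\int_{t^{3/2}}^{p_0}\operatorname{arccosh}\frac{p_0}M\,dM
\ge\frac{p_0}\alpha\int_{1/L}^1\operatorname{arccosh}\frac1w\,dw .
\]
The last integral tends to $\pi/2$ as $L\to\infty$.

\emph{Behavior near $\omega_*$.} Uniformly for $|x-\omega_*|\le t^{2/3}$ and $|y|\le2$,
\begin{equation}\label{W3}
W(x+iy)=t|y|+o(t).
\end{equation}
Indeed, $g\sigma=\omega_*\sin\theta$ with $\sin\theta<1$. So $M\arcsin(p/M)$ is analytic in this region and
real on the real axis. Its derivative is $(1+o(1))\,\omega_*/\sqrt{\omega_*^2-g^2s^2}$, uniformly in $s$.
Now integrate over $s$ and use \eqref{param}.

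\subsection{Choice of nodes}

Let $\mathcal N(x)=\int_0^x\varrho$ and $\ell_k=t^{1/3}+kt^{-\delta}$ for $k\ge0$. In each cell
$[\ell_k,\ell_{k+1})$ choose $\lfloor\mathcal N(\ell_{k+1})\rfloor-\lfloor\mathcal N(\ell_k)\rfloor$ points of
$\Lambda_t$. This is possible for large $t$ by (L3) and \eqref{W1}, since $1/2g<2\kappa$ and
$\ell_0t^{-\delta}\to\infty$.

Let $N_t$ be the counting function of the chosen points. Since $\mathcal N(\ell_0)\le Ct^{2/3}$, we have
\begin{equation}\label{disc}
|N_t(x)-\mathcal N(x)|\le Ct^{1-\delta}\quad(x>0),\qquad |N_t(x)-\mathcal N(x)|\le Cx^2\quad(0<x\le1).
\end{equation}
Let $S$ consist of the chosen points and their negatives. Then $S\subset[-X,X]$, and $|S|\ge2n$ by
\eqref{mass}. By \eqref{W1} and \eqref{disc}, an interval of length $l$ contains at most
$C(tl+t^{1-\delta})$ points of $S$. Define
\[
Q(z)=e^{W(0)}\prod_{\omega\in S}\Big(1-\frac z\omega\Big),\qquad
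\nu=\sum_{\omega\in S}\frac{\delta_\omega}{Q'(\omega)} .
\]
The Cauchy transform of $\nu$ is $1/Q=O(z^{-|S|})$. Hence $\nu$ has order $2n-1$.

Integration by parts in \eqref{W} gives
\[
\log|Q(z)|-W(z)=-\int_0^\infty\big(N_t(x)-\mathcal N(x)\big)\,
\re\Big(\frac1{x-z}+\frac1{x+z}-\frac2x\Big)dx .
\]
For $x\le2|z|+1$ we bound the three terms separately. For larger $x$ their sum is $O(|z|^2/x^3)$.
With \eqref{disc} this yields
\begin{equation}\label{QW}
\big|\log|Q(z)|-W(z)\big|\le Ct^{1-\delta}\log(t+|z|),\qquad|\im z|\ge t^{-\delta}.
\end{equation}
The right side is $o(t+|z|)$. Here and below, this notation is uniform in the second variable.

Next let $\omega\in S$ and $y=t^{-\delta}$. Let $m(l)$ be the number of other points of $S$ within distance
$l$ of $\omega$. By (L2) it vanishes for $l<l_0=(t+|\omega|+1)^{-A}$. Therefore
\begin{align*}
2\log\frac{|Q(\omega+iy)|}{y\,|Q'(\omega)|}
&=\sum_{\omega'\ne\omega}\log\Big(1+\frac{y^2}{(\omega'-\omega)^2}\Big)
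=\int_{l_0}^\infty\frac{2y^2\,m(l)\,dl}{l\,(l^2+y^2)}\\
&\le Cty+Ct^{1-\delta}\log\big(1+y^2/l_0^2\big)=o(t+|\omega|).
\end{align*}
Together with \eqref{QW} and $W(\omega+iy)\ge W(\omega)$, this gives
\begin{equation}\label{nu}
|\nu(\{\omega\})|\le e^{-W(\omega)+o(t+|\omega|)},\qquad\omega\in S .
\end{equation}

Write $d\nu=h\,d\mu$, and let $f(z)=e^{-(z-\omega_*)^2}$. Fix $a>0$ with $\pi/2+a<\pi/2\alpha$. We sum over
$S$ using \eqref{nu}, (L1), the evenness of $\mu$, and the bound of $Ct$ nodes per unit interval.
The result is
\begin{equation}\label{norms}
\int f\,d|\nu|\le e^{o(t)},\qquad \|fh\|^2\le e^{\pi\omega_*+o(t)},\qquad
\|e^{a|\omega|}h\|\le e^{Ct^{3/2}} .
\end{equation}
The first two estimates use only $W\ge0$. The third uses \eqref{W2} with $b>\pi/2+a$.

\subsection{Arrival time}

Let $\Phi(s)=\int f(\omega)e^{i\omega s}d\nu$, and fix a small $\eta>0$. We claim that there is a time $s_t$ with
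\begin{equation}\label{arrive}
|s_t-t|\le\eta t,\qquad|\Phi(s_t)|\ge e^{-\eta t-o(t)} .
\end{equation}

Let $\Gamma$ be the positively oriented boundary of the strip $|\im z|<2$. Then
\begin{equation}\label{Gamma}
\int_\Gamma|f/Q|\,|dz|\le e^{-2t+o(t)} .
\end{equation}
For $|x-\omega_*|\le t^{2/3}$ this follows from \eqref{W3} and \eqref{QW}. Elsewhere
$|1/Q|\le e^{o(t+|x|)}$, and the Gaussian makes the contribution $O(e^{-ct^{4/3}})$.

By the residue theorem, $\Phi(s)=\frac1{2\pi i}\int_\Gamma e^{izs}f(z)\,dz/Q(z)$. This formula and
\eqref{norms} give two bounds, each uniform in $s\ge0$:
\begin{equation}\label{Phi}
|\Phi(s)|\le e^{2(s-t)+o(t)},\qquad|\Phi(s)|\le e^{o(t)} .
\end{equation}
Now put $z_0=\omega_*-i$. Applying the residue theorem again,
\[
-i\int_0^\infty e^{-iz_0s}\Phi(s)\,ds=\int\frac{f\,d\nu}{\omega-z_0}
=-\frac{f(z_0)}{Q(z_0)}+\frac1{2\pi i}\int_\Gamma\frac{f(z)\,dz}{(z-z_0)Q(z)} .
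\]
The first term on the right has modulus $e^{-t+o(t)}$, by \eqref{W3} and \eqref{QW}. The second is at
most $e^{-2t+o(t)}$, by \eqref{Gamma}. Hence
\[
\int_0^\infty e^{-s}|\Phi(s)|\,ds\ge e^{-t-o(t)} .
\]
By \eqref{Phi}, the range $|s-t|>\eta t$ contributes at most $e^{-(1+\eta)t+o(t)}$ to this integral. So
some $s_t$ in the remaining range has $e^{-s_t}|\Phi(s_t)|\ge e^{-t-o(t)}$, which proves \eqref{arrive}.

\subsection{Proof of \eqref{goal}}

Let $P$ be the minimizer in \eqref{En} at time $t$. It is an orthogonal projection of $e^{i\omega t}$,
so $\|P\|\le1$. Put $s'=s_t-t$, and split
\begin{equation}\label{split}
\Phi(s_t)=\int\big(e^{i\omega t}-P\big)e^{i\omega s'}fh\,d\mu+\int e^{i\omega s'}f\,P\,d\nu .
\end{equation}
The first term has modulus at most $\sqrt{E_n(t)}\,\|fh\|$.

For the second term, note that the measure $P\nu$ has order $n$. By \eqref{norms}, it satisfies
$\|P\nu\|_a\le\|P\|\,\|e^{a|\omega|}h\|\le e^{Ct^{3/2}}$. Insert the representation
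\[
f(\omega)=\frac1{2\sqrt\pi}\int e^{-w^2/4}\,e^{iw(\omega-\omega_*)}\,dw .
\]
For $|w|\le\eta t$ we have $|s'+w|\le2\eta t$, and we apply Lemma \ref{schwarz} to $P\nu$. For $|w|>\eta t$
we use the total variation of $P\nu$. The second term in \eqref{split} is thus at most
\[
e^{Ct^{3/2}}\Big[\exp\big(-n\,e^{-\pi\eta t/a}\big)+e^{-\eta^2t^2/4}\Big].
\]
This is $O(e^{-ct^2})$ once $\pi\eta/a<\alpha\sin\theta/\theta$, so it is negligible compared with
\eqref{arrive}. By \eqref{norms} we conclude that $E_n(t)\ge e^{-\pi\omega_*-2\eta t-o(t)}$. Since $\eta$ can
be arbitrarily small, \eqref{goal} follows.

\section{Frequencies of the compact bosons}\label{app:narain}

By the Borel--Cantelli lemma, almost every $\mathbf u\in\R^3$ satisfies
$\operatorname{dist}(j\mathbf u,\Z^3)\ge c|j|^{-0.34}$ for all integers $j\ne0$. Fix such a $\mathbf u$, and put
$l=t^{-1.1}$ and $R=t^{0.4}$. We first show that, for large $t$, every interval $[x,x+l]$ contains a
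number $\mathbf u\cdot p+k$ with $|p|\le R$.

Take smooth nonnegative functions $\psi$ and $\Psi$ of unit integral, supported in $[0,1]$ and in the unit
ball of $\R^3$ respectively. Denote their Fourier transforms by a tilde. Poisson summation gives
\[
\frac1{lR^3}\sum_{p,k}\Psi\Big(\frac pR\Big)\psi\Big(\frac{\mathbf u\cdot p+k-x}l\Big)
=\sum_{j\in\Z}\tilde\psi(lj)\,e^{-2\pi ijx}\sum_{q\in\Z^3}\tilde\Psi\big(R(q-j\mathbf u)\big).
\]
The inner sum is bounded uniformly in $j$, and the term $j=0$ tends to $1$. For $0<|j|\le t^{1.15}$, every
argument of $\tilde\Psi$ has modulus at least $ct^{0.009}$. For $|j|>t^{1.15}$, we have $l|j|\ge t^{0.05}$.
Both transforms decay faster than any power, so the whole expression tends to $1$ uniformly in $x$.
This proves the claim.

Now divide $[t^{1/3},\infty)$ into intervals of length $l$. Form $\Lambda_t$ by choosing, in every second
interval, one frequency $\omega=\Delta+\mathbf u\cdot p+k$ with $|p|\le R$. These points are at least $l$
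apart, which gives (L2). Their density is $t^{1.1}/2$, which gives (L3) for every $\kappa$.

All terms in the expansion of \eqref{narain} have positive coefficients. Keeping only the constant
and linear terms of the exponential gives
\[
\mu(\{\omega\})\ge c\,e^{-CR^2}\,\frac{e^{-\beta|k|/2}}{1+|k|},\qquad|k|\le\omega+CR .
\]
Since $R^2=o(t)$, this is (L1). Passing to units with $\beta=2\pi$ changes only the constants in the
spacing and the density.

\end{document}
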